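\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Bel}{Bel}
\DeclareMathOperator{\Mod}{mod}
\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}{\mathbb S}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[Real analyticity of the barycentric extension]
{Real analyticity of the barycentric extension of circle diffeomorphisms in the optimal range of regularity}
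\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzaki proved that, for $0<\alpha<1$, the complex dilatation of the barycentric extension of a $C^{1+\alpha}$ circle diffeomorphism varies continuously in the space of Beltrami coefficients decaying with order $\alpha$. We show that the dependence is real analytic, that this holds in the H\"older--Zygmund scale for all $0<\alpha<2$, and that the decay fails for every $\alpha\geq 2$. The proof rests on a pointwise estimate valid on the whole universal Teichm\"uller space. The same estimate determines all weighted supremum norms compatible with the barycentric section, and shows that this section is real analytic on the BMO Teichm\"uller space and on the $p$-integrable Teichm\"uller spaces for all $p\geq1$.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $\Bel(\D)$ be the open unit ball of $L^\infty(\D)$, and let $T$ be the universal Teichm\"uller space, realized as the set of quasisymmetric homeomorphisms of the unit circle $\Sc$ that fix $1,i,-1$. Solving the Beltrami equation and taking boundary values defines the Teichm\"uller projection $q:\Bel(\D)\to T$. Douady and Earle \cite{DE} assigned to each $\varphi\in T$ a conformally natural quasiconformal extension $\ex(\varphi)$, called the barycentric extension. We write $e(\varphi)$ for its complex dilatation. Then $e$ is a section of $q$, and they proved that
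$$
\sigma=e\circ q:\Bel(\D)\to\Bel(\D)
$$
is real analytic in the supremum norm. This paper is concerned with stronger norms.

For $\alpha>0$, let $\Bel_0^\alpha(\D)$ be the set of $\mu\in\Bel(\D)$ for which the norm
$$
\Vert\mu\Vert_{\infty,\alpha}=\operatorname*{ess\,sup}_{z\in\D}\left(\frac{2}{1-|z|^2}\right)^\alpha|\mu(z)|
$$
is finite. Its image under $q$ is the space $T_0^\alpha=\Diff_*^{1+\alpha}(\Sc)$ of normalized diffeomorphisms of class $C^{1+\alpha}$, where the Zygmund class is meant when $\alpha$ is an integer (see Sections \ref{2.4} and \ref{6}). Through lifts to the real line, $T_0^\alpha$ is an open subset of a real Banach space.

For $0<\alpha<1$, Matsuzaki showed in \cite{M2} that $e$ maps $T_0^\alpha$ into $\Bel_0^\alpha(\D)$, and in \cite{M1} that this map is continuous. For $\alpha=1$, it was left open in \cite{M3} whether the barycentric extension has the required decay at all. The Beurling--Ahlfors extension does not, by a theorem of Hu \cite[Theorem 10]{Hu}. Our main theorem covers every exponent.

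\begin{theorem}\label{main}
If $0<\alpha<2$, then
$$
e:T_0^\alpha=\Diff_*^{1+\alpha}(\Sc)\to\Bel_0^\alpha(\D)
$$
is a well-defined real-analytic section of the Teichm\"uller projection. If $\alpha\geq2$, then $e(T_0^\alpha)$ is not contained in $\Bel_0^\alpha(\D)$.
\end{theorem}

In particular, for $0<\alpha<2$, an element $\varphi\in T$ is a $C^{1+\alpha}$ diffeomorphism if and only if $e(\varphi)(z)=O((1-|z|)^\alpha)$.

The theorem comes from an estimate that assumes no smoothness. Consider the Berezin transform and the projection onto harmonic Beltrami differentials:
$$
\B f(z)=\frac1\pi\int_\D\frac{(1-|z|^2)^2}{|1-\bar zw|^4}f(w)\,dA(w),\quad
Pf(z)=\frac3\pi\int_\D\frac{(1-|z|^2)^2}{(1-\bar zw)^4}f(w)\,dA(w).
$$

\begin{theorem}\label{pointwise}
For every $k\in(0,1)$ there is a constant $C$ such that, whenever $\Vert\mu\Vert_\infty\leq k$,
$$
|\sigma(\mu)(z)-P\mu(z)|\leq C\,\B(|\mu|^2)(z)\qquad(z\in\D).
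$$
In particular, $|\sigma(\mu)|\leq(3+C)\,\B|\mu|$ on $\D$.
\end{theorem}

It is classical that $P$ is the derivative of $\sigma$ at the origin; the point of Theorem \ref{pointwise} is the form of the remainder. The closest earlier estimate that we know is due to Cui \cite[Theorem 1]{Cui}, who bounded the complex dilatation of $\ex(q(\mu)^{-1})^{-1}$ by a multiple of $(\B(|\mu|^2))^{1/2}$. A bound of that form preserves decay of order $\alpha$ only for $\alpha<1$.

We call a complex Banach space $X$, continuously included in $L^\infty(\D)$, a \emph{lattice} if $g\in X$ and $|f|\leq|g|$, with $f$ measurable, imply $f\in X$ and $\Vert f\Vert_X\leq\Vert g\Vert_X$. A lattice is \emph{admissible} if $\B$ is a bounded operator on it. We put $\Bel_X=X\cap\Bel(\D)$, which is open in $X$. For example, a bounded positive continuous function $\omega$ on $\D$ defines the lattice $X_\omega$ with norm $\Vert f/\omega\Vert_\infty$, and $X_\omega$ is admissible exactly when $\B\omega/\omega$ is bounded.

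\begin{theorem}\label{lattice}
{\rm (1)} If $X$ is admissible, then $\sigma$ is a real-analytic map of $\Bel_X$ into itself. Moreover, if $\Vert\mu_0\Vert_\infty,\Vert\mu_1\Vert_\infty\leq k<1$, then
$$
\Vert\sigma(\mu_1)-\sigma(\mu_0)\Vert_X\leq C(k,X)\,(1+\Vert\mu_0\Vert_X+\Vert\mu_1\Vert_X)\,\Vert\mu_1-\mu_0\Vert_X.
$$
{\rm (2)} Conversely, if $X=X_\omega$ and $\sigma(\Bel_X)\subset\Bel_X$, then $X$ is admissible.
\end{theorem}

For a Fuchsian group $\Gamma$, possibly trivial, let $\Bel_X(\Gamma)$ be the set of $\Gamma$-invariant Beltrami coefficients in $\Bel_X$, and give $T_X(\Gamma)=q(\Bel_X(\Gamma))$ the quotient topology. The $p$-integrable and the BMO Teichm\"uller spaces are of this form (Section \ref{7}).

\begin{corollary}\label{cor}
If $X$ is admissible, then $e:T_X(\Gamma)\to\Bel_X(\Gamma)$ is a continuous section and $T_X(\Gamma)$ is contractible. This applies to the $p$-integrable Teichm\"uller space of the disk for every $1\leq p<\infty$ and to the BMO Teichm\"uller space of every Fuchsian group. On these spaces $e$ is real analytic.
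\end{corollary}

That the barycentric extension preserves $p$-integrability was known for $p\geq2$ by Cui \cite{Cui} and Tang \cite{Tang}; compare \cite[Remark 3.5]{WM}. The corresponding fact in the BMO theory is due to Cui and Zinsmeister \cite{CZ}; see \cite{TWS} for the VMO case. Wei and Zinsmeister \cite{WZ} proved G\^ateaux differentiability at the origin of the BMO Teichm\"uller space. They left open the global continuity of $e$, and the contractibility for non-trivial $\Gamma$. Contractibility for the trivial group was proved in \cite{FHS}.

Section \ref{2} collects the results that we quote, and Section \ref{3} describes the method.

\section{Preliminaries}\label{2}

We write $dA$ for the area measure and $dm=|d\zeta|/2\pi$ for the normalized length on $\Sc$. The complex Banach space of continuous functions on $\Sc$ is denoted by $C(\Sc)$. It contains the set $\Homeo(\Sc)$ of orientation-preserving homeomorphisms. The letters $C$ and $c$ stand for positive constants whose values may change.

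\subsection{Solutions of the Beltrami equation}\label{2.1}
References for this subsection are \cite{AB,AIM,LV}. For $\nu\in L^\infty(\C)$ with $\Vert\nu\Vert_\infty<1$, let $F^\nu$ be the quasiconformal homeomorphism of the sphere with complex dilatation $\nu$ that fixes $0,1,\infty$. For $k<1$, the maps $F^\nu$ with $\Vert\nu\Vert_\infty\leq k$ form a compact family and are uniformly quasisymmetric on $\C$. For each $z\in\C$, the value $F^\nu(z)$ is holomorphic in $\nu$.

A locally bounded map between complex Banach spaces is holomorphic if its compositions with a separating family of continuous linear functionals are holomorphic (apply \cite[Theorem 3.1]{AN} on complex lines). Hence $\nu\mapsto F^\nu|_\Sc\in C(\Sc)$ is holomorphic. By Cauchy's estimate, it is Lipschitz on each ball $\Vert\nu\Vert_\infty\leq k<1$.

For $\mu\in L^\infty(\D)$, let $\hat\mu$ be its symmetric extension, given by $\hat\mu(z)=\overline{\mu(1/\bar z)}\,z^2/\bar z^2$ for $|z|>1$. If $\mu\in\Bel(\D)$, then $F^{\hat\mu}$ preserves $\D$, and $F^{\hat\mu}|_\Sc$ equals $q(\mu)$ up to post-composition by an element of $\Mob(\D)$.

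If $\Vert\kappa\Vert_\infty\leq k$ and $\kappa$ vanishes for $|z|>4$, then the \emph{principal solution} $g$ with complex dilatation $\kappa$ satisfies
\begin{gather}
g(z)=z+\frac1\pi\int_\C\frac{\bar\partial g(w)}{z-w}\,dA(w),\label{p1}\\
\Vert\partial g-1\Vert_{L^2(\C)}=\Vert\bar\partial g\Vert_{L^2(\C)}\leq\frac{\Vert\kappa\Vert_{L^2(\C)}}{1-k},\label{p2}\\
\sup_{z\in\C}|g(z)-z|\leq C\Vert\kappa\Vert_{L^p(\C)}\leq C\Vert\kappa\Vert_{L^2(\C)}^{2/p},\label{p3}
\end{gather}
where $p>2$ and $C$ depend only on $k$.

\subsection{The barycentric extension}\label{2.2}
For $\varphi\in\Homeo(\Sc)$ there is exactly one $w\in\D$, the \emph{barycenter}, such that $\psi=(\varphi-w)/(1-\bar w\varphi)$ has mean zero with respect to $m$. The extension is determined by $\ex(\varphi)(0)=w$ and by the rule $\ex(g\circ\varphi\circ h)=g\circ\ex(\varphi)\circ h$ for $g,h\in\Mob(\D)$.

\begin{thm}[\cite{DE}]
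The barycenter depends continuously on $\varphi$ in the uniform topology. The map $\ex(\varphi)$ is a real-analytic diffeomorphism of $\D$, and it is quasiconformal if $\varphi$ is quasisymmetric. Its complex dilatation satisfies
\begin{equation}\label{DEformula}
e(\varphi)(0)=\frac{a_{-1}-\overline{a_1}\,b}{a_1-\overline{a_{-1}}\,b},\qquad
a_{\pm1}=\int_\Sc\zeta^{\mp1}\psi\,dm,\quad b=-\int_\Sc\psi^2\,dm,
\end{equation}
where $|a_1|>|a_{-1}|$ and $|b|<1$.
\end{thm}

For a M\"obius transformation $h$, put $h^*\mu=(\mu\circ h)\overline{h'}/h'$. Conformal naturality gives $\sigma(h^*\mu)=h^*\sigma(\mu)$ for $h\in\Mob(\D)$. Let $h_z(w)=(w+z)/(1+\bar zw)$. Since $h_z(0)=z$ and $h_z'(0)>0$, we have
\begin{equation}\label{natural}
\sigma(\mu)(z)=\sigma(h_z^*\mu)(0).
\end{equation}

\subsection{The Berezin transform}\label{2.3}
A change of variables shows that
\begin{equation}\label{means}
\B f(z)=\frac1\pi\int_\D f\circ h_z\,dA,\qquad Pf(z)=\frac3\pi\int_\D h_z^*f\,dA.
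\end{equation}
Thus $\B1=1$, and $\B(f\circ h)=(\B f)\circ h$ for $h\in\Mob(\D)$. For $\omega_\alpha(z)=((1-|z|^2)/2)^\alpha$, the Forelli--Rudin estimates \cite[Theorem 1.7]{HKZ} read
\begin{equation}\label{FR}
\B\omega_\alpha(z)\asymp
\begin{cases}
(1-|z|^2)^\alpha&(0<\alpha<2),\\
(1-|z|^2)^2\log\dfrac{2}{1-|z|^2}&(\alpha=2),\\
(1-|z|^2)^2&(\alpha>2).
\end{cases}
\end{equation}
We write $X^\alpha=X_{\omega_\alpha}$, so that $\Bel_0^\alpha(\D)=\Bel_{X^\alpha}$. By \eqref{FR}, $X^\alpha$ is admissible if and only if $\alpha<2$.

\subsection{Diffeomorphisms in the H\"older--Zygmund classes}\label{2.4}
For $\alpha>0$, let $\Lambda^\alpha$ be the space of continuous $2\pi$-periodic functions $v:\R\to\C$ with finite norm
$$
\Vert v\Vert_{\Lambda^\alpha}=\Vert v\Vert_\infty+\sup_{t\neq0}|t|^{-\alpha}\Vert\Delta_t^{\lfloor\alpha\rfloor+1}v\Vert_\infty,
\qquad\Delta_tv(x)=v(x+t)-v(x).
$$
This is the usual H\"older space for non-integral $\alpha$, and the Zygmund class for $\alpha=1$. We need the following standard facts (see \cite[Chapter 2]{BCD} and \cite{Tri}).
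\begin{enumerate}
\item[(a)] The norm of $\Lambda^{1+\alpha}$ is equivalent to $\Vert u\Vert_\infty+\Vert u'\Vert_{\Lambda^\alpha}$.
\item[(b)] With an equivalent norm, $\Lambda^\alpha$ is a Banach algebra in which every nowhere vanishing element is invertible.
\item[(c)] If $\theta$ is a Schwartz function whose Fourier transform has compact support in $\R\setminus\{0\}$, and $\theta_y(x)=y^{-1}\theta(x/y)$, then $\Vert v*\theta_y\Vert_\infty\leq Cy^\alpha\Vert v\Vert_{\Lambda^\alpha}$.
\end{enumerate}

The space $T_0^\alpha=\Diff_*^{1+\alpha}(\Sc)$ consists of the maps $\varphi_u(e^{ix})=e^{i(x+u(x))}$, where $u\in\Lambda^{1+\alpha}$ is real, $u(0)=u(\pi/2)=u(\pi)=0$, and $1+u'>0$. These $u$ form an open subset of a closed real subspace of $\Lambda^{1+\alpha}$, and real analyticity on $T_0^\alpha$ refers to the coordinate $u$.

For $\alpha<1$, the resulting topology is the one used in \cite{M1}. Indeed, the coordinate of $\varphi_u\circ\varphi_{u_0}^{-1}$ is $(u-u_0)\circ(\id+u_0)^{-1}$, and composition with a fixed $C^{1+\alpha}$ diffeomorphism is an automorphism of the Banach space $\Lambda^{1+\alpha}$.

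\section{An outline of the proof}\label{3}

As in \cite{DE} and \cite{M1}, we move the point $z$ to the origin by \eqref{natural} and work with formula \eqref{DEformula}. In \cite{M1}, the rescaled circle maps are then compared in the uniform norm. We use instead the expansion
$$
e(\id+u)(0)=3\int_\Sc\zeta u\,dm+O(\Vert u\Vert_{L^2(\Sc)}^2).
$$
Suppose that $\id+u$ is the boundary value of a quasiconformal map $G$ with complex dilatation $\mu$ on $\D$. By Stokes' theorem, the linear term is
$$
\frac3\pi\int_\D\bar\partial G\,dA=\frac3\pi\int_\D\mu\,dA+\frac3\pi\int_\D\mu\,(\partial G-1)\,dA.
$$
For a suitable normalization of $G$, the $L^2$ norms of $\partial G-1$ and of $u$ are controlled by that of $\mu$. Every term but the first is therefore $O(\int_\D|\mu|^2dA)$. By \eqref{means}, this is Theorem \ref{pointwise}. The $L^2$ theory of the Beltrami equation was used in a related way by Astala and Zinsmeister \cite{AZ} to estimate Schwarzian derivatives.

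We never estimate a difference $\sigma(\mu_1)-\sigma(\mu_0)$ directly. Instead, we let the coefficients inside and outside $\Sc$ vary independently. This is the device of simultaneous uniformization, which is applied to the Zygmund class in \cite{M4}. Each value $\sigma(\mu)(z)$ then extends to a holomorphic function, and we prove the pointwise estimate for the extension. Cauchy's inequalities turn it into analyticity in every admissible lattice. Since the image of $\Sc$ is no longer a circle, we first have to define the barycenter of a map $\Sc\to\C$. This is done in Section \ref{4}, and the estimate is proved in Section \ref{5}.

In Section \ref{6}, we show that $q:\Bel_0^\alpha(\D)\to T_0^\alpha$ has real-analytic local right inverses, so that the analyticity of $\sigma$ passes to $e$. The negative results come from the linear term $P\mu$, which dominates the remainder when $\mu$ is small and its argument is well chosen.

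\section{Complexification of the barycenter}\label{4}

In this section, we extend the functional $\varphi\mapsto e(\varphi)(0)$ to maps that need not take values in $\Sc$. The norm of $L^2(\Sc,m)$ is denoted by $\Vert\cdot\Vert_2$.

\begin{lemma}\label{Theta}
Let $\mathcal K\subset\Homeo(\Sc)$ be a compact subset of $C(\Sc)$ containing $\id$. There are $\eta>0$ and a bounded holomorphic function $\Theta$ on the $\eta$-neighborhood of $\mathcal K$ in $C(\Sc)$ with the following properties:
\begin{enumerate}
\item $\Theta(\varphi)=e(\varphi)(0)$ for every $\varphi\in\mathcal K$;
\item $\Theta(M\circ\phi)=\Theta(\phi)$ if $\phi\in C(\Sc)$ and $M\in{\rm PSL}(2,\C)$ are both sufficiently close to the identity;
\item if $\Vert u\Vert_\infty$ is sufficiently small, then
$$
\Big|\Theta(\id+u)-3\int_\Sc\zeta u\,dm\Big|\leq C\Vert u\Vert_2^2.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $W=(w,w^*)\in\C^2$, put $\gamma_W(\xi)=(\xi-w)/(1-w^*\xi)$. On the open set of pairs $(\phi,W)$ for which $\phi-w$ and $1-w^*\phi$ have no zeros on $\Sc$, define the holomorphic map
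$$
\Xi(\phi,W)=\Big(\int_\Sc\psi\,dm,\ \int_\Sc\frac{dm}{\psi}\Big),\qquad\psi=\gamma_W\circ\phi.
$$
Let $\varphi\in\mathcal K$ have barycenter $w$, and put $W_\varphi=(w,\bar w)$. At $(\varphi,W_\varphi)$ we have $1/\psi=\bar\psi$, and so $\Xi=0$. From
$$
\frac{\partial\psi}{\partial w}=-\frac{1+w^*\psi}{1-ww^*},\qquad
\frac{\partial\psi}{\partial w^*}=\frac{\psi(\psi+w)}{1-ww^*},
$$
we find that the derivative of $\Xi$ with respect to $W$ at this point is
$$
\frac{-1}{1-|w|^2}\begin{pmatrix}1&b\\ \bar b&1\end{pmatrix}.
$$
It is invertible because $|b|<1$.

Thus the map $(\phi,W)\mapsto(\phi,\Xi(\phi,W))$ is locally biholomorphic at each point of the compact set $\{(\varphi,W_\varphi)\mid\varphi\in\mathcal K\}$, and it is injective on this set. It is then injective on a neighborhood of the set. Otherwise there would be pairs of distinct points with equal images approaching the set; along a subsequence both points would converge to the same limit, against local injectivity. Evaluating the inverse at $(\phi,0)$, we obtain a holomorphic map $W(\phi)$ near $\mathcal K$ such that $\Xi(\phi,W(\phi))=0$, and $W(\varphi)=W_\varphi$ on $\mathcal K$. For $\phi$ near $\id$, it is the only solution near $0\in\C^2$.

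With $\psi=\gamma_{W(\phi)}\circ\phi$, define $a_{\pm1}$ and $b$ by the integrals in \eqref{DEformula}, and set
$$
a_{\pm1}^*=\int_\Sc\frac{\zeta^{\pm1}}{\psi}\,dm,\qquad
\Theta(\phi)=\frac{a_{-1}-a_1^*b}{a_1-a_{-1}^*b}.
$$
On $\mathcal K$ we have $a_{\pm1}^*=\overline{a_{\pm1}}$, so the denominator does not vanish and (1) holds. By compactness, $\Theta$ is holomorphic and bounded on an $\eta$-neighborhood of $\mathcal K$.

For (2), note that $\gamma_{W(\phi)}\circ M^{-1}$ is close to the identity. It can therefore be written as $c\,\gamma_{W'}$ with $c\in\C$ near $1$ and $W'$ near $0$. Then $\gamma_{W'}\circ M\circ\phi=\psi/c$, so $\Xi(M\circ\phi,W')=0$, and uniqueness gives $W'=W(M\circ\phi)$. Replacing $\psi$ by $\psi/c$ divides both the numerator and the denominator of $\Theta$ by $c$. This proves (2).

For (3), let $\phi=\id+u$ and $W=W(\phi)$, and write $\psi=\zeta+v$. Pointwise on $\Sc$,
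$$
v=u-w+w^*\zeta^2+O(|u|^2+|W|^2),\qquad 1/\psi=\bar\zeta-\bar\zeta^2v+O(|v|^2).
$$
The equation $\Xi=0$ becomes
$$
w=\int_\Sc u\,dm+O(\Vert u\Vert_2^2+|W|^2),\qquad
w^*=-\int_\Sc\bar\zeta^2u\,dm+O(\Vert u\Vert_2^2+|W|^2).
$$
Since $W\to0$ as $\Vert u\Vert_\infty\to0$, it follows that $|W|\leq C\Vert u\Vert_2$, and then $\Vert v\Vert_2\leq C\Vert u\Vert_2$. Consequently
\begin{align*}
a_{-1}&=\int_\Sc\zeta v\,dm=\int_\Sc\zeta u\,dm+O(\Vert u\Vert_2^2),\\
b&=-\int_\Sc(2\zeta v+v^2)\,dm=-2\int_\Sc\zeta u\,dm+O(\Vert u\Vert_2^2),
\end{align*}
while $a_1-1$, $a_1^*-1$ and $a_{-1}^*$ are $O(\Vert u\Vert_2)$. Substitution into the definition of $\Theta$ gives (3).
\end{proof}

\section{A pointwise estimate of the complex dilatation}\label{5}

For $\nu\in L^\infty(\C)$, define
$$
\nu^\sharp(z)=\max\{|\nu(z)|,|\nu(1/\bar z)|\}\quad(z\in\D),\qquad N(\nu)=\Vert\nu^\sharp\Vert_{L^2(\D)}.
$$
Then $\hat\mu^\sharp=|\mu|$, and $\int_\C|\nu|^2\min\{1,|z|^{-4}\}\,dA\leq2N(\nu)^2$. We first choose a solution of the Beltrami equation whose distance from the identity is of the order of $N(\nu)$.

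\begin{lemma}\label{L2}
For $k<1$ there are $\varepsilon,C>0$ with the following property. If $\Vert\nu\Vert_\infty\leq k$ and $N(\nu)\leq\varepsilon$, then there is a quasiconformal homeomorphism $G$ of the sphere with complex dilatation $\nu$, finite on $\overline\D$, such that
$$
\Vert\partial G-1\Vert_{L^2(\D)}+\Vert G-\id\Vert_{L^2(\Sc)}\leq CN(\nu).
$$
Moreover, $G\to\id$ uniformly in the spherical metric as $N(\nu)\to0$.
\end{lemma}

\begin{proof}
Write $N=N(\nu)$. Let $g$ be the principal solution for the restriction of $\nu$ to $\{|z|\leq4\}$. By \eqref{p2}, the $L^2(\C)$ norms of $\partial g-1$ and $\bar\partial g$ are at most $CN$. By \eqref{p1} and Young's inequality, $\Vert g-\id\Vert_{L^2(\D)}\leq CN$. The trace theorem for $W^{1,2}(\D)$ then gives
\begin{equation}\label{trace}
\Vert g-\id\Vert_{L^2(\Sc)}\leq CN.
\end{equation}
By \eqref{p3}, we may assume that $|g(z)-z|\leq1/2$ on $\C$.

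The map $g$ is conformal for $|z|>4$. Define $\nu_1$ by $\nu_1(g(z))=\nu(z)g'(z)/\overline{g'(z)}$ for $|z|>4$, and by $\nu_1=0$ elsewhere. Put $\nu_2(\xi)=\nu_1(1/\xi)\,\xi^2/\bar\xi^2$. This coefficient vanishes for $|\xi|>1/3$, and
$$
\int_\C|\nu_2|^2dA=\int_{|z|>4}\frac{|\nu|^2|g'|^2}{|g|^4}\,dA
\leq C\int_{|z|>4}\Big(\frac{|\nu|^2}{|z|^4}+|g'-1|^2\Big)dA\leq CN^2.
$$
Let $g_2$ be the principal solution for $\nu_2$. Then $g_1(w)=1/g_2(1/w)$ has complex dilatation $\nu_1$, and so $G=g_1\circ g$ has complex dilatation $\nu$.

By \eqref{p1} and \eqref{p2}, $|g_2(\xi)-\xi|\leq CN$ for $|\xi|\geq1/2$. Hence, for small $N$, the map $g_1$ is holomorphic on $\{|w|<2\}$ and satisfies $|g_1(w)-w|\leq CN$ there. Cauchy's estimate gives $|g_1'-1|\leq CN$ on $\{|w|\leq3/2\}$, which contains $g(\overline\D)$. The required inequality follows from $\partial G=(g_1'\circ g)\,\partial g$ and \eqref{trace}. The last assertion follows from \eqref{p3} for $g$ and $g_2$, because $w\mapsto1/w$ is a spherical isometry.
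\end{proof}

We can now prove the complex form of Theorem \ref{pointwise}.

\begin{theorem}\label{complex}
For every $k\in(0,1)$ there are $\delta,C>0$ with the following property. To each element $\nu$ of
$$
U_k=\{\nu\in L^\infty(\C)\mid\Vert\nu-\hat\mu\Vert_\infty<\delta\text{ for some $\mu$ with }\Vert\mu\Vert_\infty\leq k\}
$$
one can assign a continuous function $\Sigma(\nu)$ on $\D$ so that
\begin{enumerate}
\item $\Sigma(\nu)(z)$ is holomorphic in $\nu$ for each $z\in\D$;
\item $\Sigma(\hat\mu)=\sigma(\mu)$ whenever $\hat\mu\in U_k$;
\item $|\Sigma(\nu)-P(\nu|_\D)|\leq C\,\B((\nu^\sharp)^2)$ and $|\Sigma(\nu)|\leq C\,\B\nu^\sharp$ on $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k_1=(1+k)/2$ and apply Lemma \ref{Theta} to the compact set
$$
\mathcal K=\{F^{\hat\mu}|_\Sc\mid\Vert\mu\Vert_\infty\leq k_1\}.
$$
By the Lipschitz continuity noted in Section \ref{2.1}, there is $\delta\in(0,k_1-k)$ such that $F^\nu|_\Sc$ lies in the $\eta$-neighborhood of $\mathcal K$ for every $\nu\in U_k$. Then
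$$
s(\nu)=\Theta(F^\nu|_\Sc)
$$
is bounded and holomorphic on $U_k$, and $s(\hat\mu)=\sigma(\mu)(0)$ for $\hat\mu\in U_k$. We claim that
\begin{equation}\label{origin}
\Big|s(\nu)-\frac3\pi\int_\D\nu\,dA\Big|\leq CN(\nu)^2\qquad(\nu\in U_k).
\end{equation}

The left side is bounded on $U_k$. Hence it suffices to prove \eqref{origin} when $N(\nu)$ is below a threshold depending only on $k$. Take $G$ from Lemma \ref{L2}, applied with $k_1$. We have $F^\nu=M\circ G$, where $M$ is the M\"obius transformation sending $G(0),G(1),G(\infty)$ to $0,1,\infty$. If $N(\nu)$ is small, then both $M$ and $G|_\Sc$ are close to the identity. Parts (2) and (3) of Lemma \ref{Theta} give
$$
s(\nu)=\Theta(G|_\Sc)=3\int_\Sc\zeta\,(G(\zeta)-\zeta)\,dm+O(N(\nu)^2).
$$
By Stokes' theorem, the integral on the right equals
$$
\frac1{2\pi i}\int_\Sc G\,d\zeta=\frac1\pi\int_\D\bar\partial G\,dA
=\frac1\pi\int_\D\nu\,dA+\frac1\pi\int_\D\nu\,(\partial G-1)\,dA.
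$$
The last term is $O(N(\nu)^2)$ by the Cauchy--Schwarz inequality and Lemma \ref{L2}. This proves \eqref{origin}.

The operator $h_z^*$ is a linear isometry of $L^\infty(\C)$. Since $h_z$ commutes with the reflection in $\Sc$, this operator commutes with symmetric extension, preserves $U_k$, and satisfies $(h_z^*\nu)^\sharp=\nu^\sharp\circ h_z$. Define
$$
\Sigma(\nu)(z)=s(h_z^*\nu).
$$
The map $F^{h_z^*\nu}$ is $F^\nu\circ h_z$ followed by a normalizing M\"obius transformation, and both depend continuously on $z$. Hence $\Sigma(\nu)$ is continuous. Property (1) is clear, and (2) follows from \eqref{natural}. By \eqref{means}, we have $N(h_z^*\nu)^2=\pi\B((\nu^\sharp)^2)(z)$, so \eqref{origin} for $h_z^*\nu$ is the first inequality in (3). The second follows from $|P(\nu|_\D)|\leq3\B\nu^\sharp$ and $\nu^\sharp\leq1$.
\end{proof}

Theorem \ref{pointwise} is the case $\nu=\hat\mu$.

For a lattice $X$, we denote by $\widehat X$ the space of all $\nu\in L^\infty(\C)$ with $\nu^\sharp\in X$, normed by $\Vert\nu^\sharp\Vert_X$. It is a complex Banach space isomorphic to $X\oplus X$, and $\mu\mapsto\hat\mu$ is a real-linear isometry of $X$ into $\widehat X$.

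\section{Beltrami coefficients and circle diffeomorphisms}\label{6}

In this section, we relate $\Bel_0^\alpha(\D)$ to $T_0^\alpha$. The equality $q(\Bel_0^\alpha(\D))=T_0^\alpha$ goes back to Carleson \cite{Car} and Dyn'kin \cite{D2}, among others, for $\alpha<1$, and to Tang and Wu \cite{TW} for $\alpha=1$. For the topological and analytic structures in these cases, see \cite{M2,M4}. We give proofs because we need all exponents and analytic dependence. They follow the idea of Dyn'kin's pseudoanalytic extension \cite{D1}.

\begin{proposition}\label{projection}
For every $\alpha>0$, the projection $q$ maps $\Bel_0^\alpha(\D)$ real analytically into $T_0^\alpha$.
\end{proposition}

\begin{proof}
Let $X=X^\alpha$, take $\nu\in\widehat X$ with $\Vert\nu\Vert_\infty\leq k<1$ and $\Vert\nu\Vert_{\widehat X}\leq A$, and put $F=F^\nu$. Constants may depend on $k$, $A$ and $\alpha$. We have $|\nu(w)|\leq C\,||w|-1|^\alpha$.

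For $\zeta\in\Sc$ and $0<r<1$, let $R=\{r<|w-\zeta|<1\}$, so that $\Mod R=\log(1/r)$. The length--area inequality \cite[Section V.6]{LV} gives
$$
|\Mod F(R)-\Mod R|\leq C\int_R\frac{|\nu(w)|}{|w-\zeta|^2}\,dA(w)\leq C.
$$
Let $\ell(r)=\min_{|w-\zeta|=r}|F(w)-F(\zeta)|$. By quasisymmetry, the corresponding maximum is at most $C\ell(r)$, and by compactness $\ell(1)\asymp1$. Comparison with round annuli shows that $\Mod F(R)=\log(1/\ell(r))+O(1)$. Therefore
\begin{equation}\label{bilip}
|F(w)-F(\zeta)|\asymp|w-\zeta|\qquad(\zeta\in\Sc,\ |w-\zeta|\leq1).
\end{equation}
The image of the disk $D(\zeta,r)$ thus has area at most $Cr^2$, which gives $\int_{D(\zeta,r)}|\partial F|^2dA\leq Cr^2$. Since $\bar\partial F=\nu\,\partial F$, we obtain
\begin{equation}\label{dbar}
\int_{D(\zeta,r)}|\bar\partial F|\,dA\leq Cr^{2+\alpha}\qquad(\zeta\in\Sc,\ 0<r\leq1).
\end{equation}

As $F$ is locally in $W^{1,p}$ for some $p>2$, the Cauchy--Pompeiu formula holds at every point of the annulus $\{3/4<|w|<5/4\}$. It gives $F=F_*+\sum_{j\geq2}F_j$ on $\Sc$, where $F_*$ is the Cauchy integral of $F$ over the boundary of the annulus, and
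$$
F_j(z)=\frac1\pi\int_{E_j}\frac{\bar\partial F(w)}{z-w}\,dA(w),\qquad E_j=\{2^{-j-1}\leq||w|-1|<2^{-j}\}.
$$
Each derivative of $F_*$ is uniformly bounded on $\Sc$, and $F_j$ is holomorphic near $\Sc$. Given $\zeta\in\Sc$, divide $E_j$ into the pieces on which $\arg(w/\zeta)\in(-\pi,\pi]$ lies in $[l2^{-j},(l+1)2^{-j})$, $l\in\mathbb Z$. The $l$-th piece is contained in a disk of radius $2^{1-j}$ centered on $\Sc$, and its distance from $\zeta$ is at least $c(1+|l|)2^{-j}$. By \eqref{dbar}, for $n\geq1$,
$$
|F_j^{(n)}(\zeta)|\leq C_n2^{-j(2+\alpha)}\sum_l\big((1+|l|)2^{-j}\big)^{-n-1}\leq C_n2^{j(n-1-\alpha)}.
$$
Hence $v_j(x)=\frac{d}{dx}F_j(e^{ix})$ satisfies $\Vert v_j^{(n)}\Vert_\infty\leq C_n2^{j(n-\alpha)}$ for all $n\geq0$. The series $v=\sum v_j$ converges uniformly, and for $n=\lfloor\alpha\rfloor+1$,
$$
\Vert\Delta_t^nv\Vert_\infty\leq C\sum_j2^{-j\alpha}\min\{1,(2^j|t|)^n\}\leq C|t|^\alpha.
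$$

This shows that $x\mapsto F^\nu(e^{ix})$ belongs to $\Lambda^{1+\alpha}$, with norm locally bounded in $\nu\in\widehat X$. Its derivative does not vanish, by \eqref{bilip}. By the criterion in Section \ref{2.1}, it depends holomorphically on $\nu$ as an element of $\Lambda^{1+\alpha}$.

Finally, $q(\mu)$ is $F^{\hat\mu}|_\Sc$ followed by the M\"obius transformation of $\D$ that sends the images of $1,i,-1$ back to $1,i,-1$. The coefficients of this transformation are real analytic in $\mu$. By (b) of Section \ref{2.4}, the function $q(\mu)(e^{ix})\in\Lambda^{1+\alpha}$ is real analytic in $\mu$. The coordinate $u$ of $q(\mu)$ is determined by $u(0)=0$ and the fact that $i(1+u')$ is the logarithmic derivative of this function. By (a) and (b), $u$ belongs to $\Lambda^{1+\alpha}$ and is real analytic in $\mu$.
\end{proof}

\begin{proposition}\label{lift}
Let $\alpha>0$ and $\varphi_{u_0}\in T_0^\alpha$. On a neighborhood of $\varphi_{u_0}$ in $T_0^\alpha$ there is a real-analytic map $\varphi_u\mapsto\mu_u\in\Bel_0^\alpha(\D)$ with $q(\mu_u)=\varphi_u$.
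\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. Let $\rho$ and $\theta$ be the Schwartz functions with Fourier transforms $e^{-\xi}\chi(\xi)$ and $e^{-\xi}\chi'(\xi)/2$, respectively. For $u=\sum c_ne^{inx}\in\Lambda^{1+\alpha}$ and $z=x+iy$ in the upper half-plane $\mathbb H$, put
$$
Ju(z)=u*\rho_y(x)=\sum_nc_n\chi(ny)e^{inz}.
$$
Termwise differentiation gives
$$
\partial_xJu=u'*\rho_y,\qquad\bar\partial Ju=u'*\theta_y,\qquad\partial_yJu=i\,u'*\rho_y-2i\,u'*\theta_y.
$$
Since $\int\rho=1$, we have $|Ju(z)-u(x)|\leq Cy\Vert u'\Vert_\infty$, and $u'*\rho_y\to u'$ uniformly as $y\to0$. By (c) of Section \ref{2.4},
\begin{equation}\label{almost}
|\bar\partial Ju(z)|\leq Cy^\alpha\Vert u\Vert_{\Lambda^{1+\alpha}}.
\end{equation}

For $\varepsilon>0$, take a smooth function $\beta:[0,\infty)\to[0,1]$ such that $\beta=1$ near $0$, $\beta(y)=0$ for $y\geq\varepsilon$, and $|y\beta'(y)|\leq\varepsilon$. It exists because $\int_0^\varepsilon dy/y=\infty$. Define
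$$
f_u(z)=z+\beta(y)Ju(z)+(1-\beta(y))u(x).
$$
By the formulas above, as $\varepsilon\to0$, the real Jacobian matrix of $f_{u_0}$ satisfies
$$
Df_{u_0}(z)=\begin{pmatrix}1+u_0'(x)&0\\0&1+\beta(y)u_0'(x)\end{pmatrix}+o(1)
$$
uniformly on $\mathbb H$. The diagonal entries are at least $c_0=\min(1+u_0')\in(0,1]$. Fix $\varepsilon$ so that the error has norm at most $c_0/4$. Since $\Vert Df_u-Df_{u_0}\Vert_\infty\leq C\Vert u'-u_0'\Vert_\infty$, every real $u$ near $u_0$ satisfies
$$
\langle Df_u(z)\xi,\xi\rangle\geq\frac{c_0}2|\xi|^2\qquad(z\in\mathbb H,\ \xi\in\R^2).
$$
Integrating along segments, we see that $f_u$ is an orientation-preserving bi-Lipschitz embedding of $\overline{\mathbb H}$. It has boundary values $x+u(x)$ and satisfies $\operatorname{Im}f_u\geq c_0y/2$. The set $f_u(\mathbb H)$ is open and relatively closed in $\mathbb H$, so it equals $\mathbb H$.

As $f_u(z+2\pi)=f_u(z)+2\pi$, the map $f_u$ descends under $z\mapsto e^{iz}$ to a quasiconformal self-homeomorphism of $\D\setminus\{0\}$, and hence of $\D$. Its boundary map is $\varphi_u$, and its complex dilatation is
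$$
\mu_u(e^{iz})=-e^{2ix}\,\frac{\bar\partial f_u(z)}{\partial f_u(z)}.
$$
The numerator is linear in $u$. It is bounded by $C\min\{1,y\}^\alpha\Vert u\Vert_{\Lambda^{1+\alpha}}$, by \eqref{almost} and the fact that $\beta=1$ near $0$. Since $1-|e^{iz}|^2\asymp\min\{1,y\}$, it defines a bounded linear map into $X^\alpha$. The denominator is a continuous affine map into $L^\infty$, and its real part $\frac12\operatorname{tr}Df_u$ is at least $c_0/2$. Its reciprocal is thus real analytic with values in $L^\infty$. Multiplication $X^\alpha\times L^\infty\to X^\alpha$ is bounded, so $u\mapsto\mu_u\in X^\alpha$ is real analytic.
\end{proof}

\section{The proof of the main theorem}\label{7}

We prove Theorem \ref{lattice} first, and then deduce Theorem \ref{main} and Corollary \ref{cor}.

\begin{proof}[Proof of Theorem \ref{lattice} (1)]
After rescaling the norm, we may assume that $\Vert f\Vert_\infty\leq\Vert f\Vert_X$. Fix $k\in(0,1)$. By Theorem \ref{complex} (3) and admissibility, $\Sigma$ maps the open subset $U_k\cap\widehat X$ of $\widehat X$ into $X$. We show that this map is holomorphic.

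Let $\nu\in U_k\cap\widehat X$, and choose $r>0$ such that $U_k$ contains the closed $L^\infty$-ball of radius $r$ about $\nu$. For $\lambda\in\widehat X$, put
$$
L\lambda(z)=\frac{d}{dt}\Big|_{t=0}\Sigma(\nu+t\lambda)(z).
$$
This is complex linear in $\lambda$. It is measurable in $z$, being a pointwise limit of continuous functions. If $\Vert\lambda\Vert_{\widehat X}=r$, then $\Sigma(\nu+t\lambda)(z)$ is holomorphic for $|t|\leq1$, and its modulus is at most
$$
H(z)=C\,\B(\nu^\sharp+\lambda^\sharp)(z),\qquad\text{where}\quad\Vert H\Vert_X\leq C(k,X)(\Vert\nu\Vert_{\widehat X}+r).
$$
Cauchy's inequalities, applied at each $z$, give
$$
|L\lambda|\leq H,\qquad|\Sigma(\nu+t\lambda)-\Sigma(\nu)-tL\lambda|\leq2|t|^2H\quad(|t|\leq1/2).
$$
Since $X$ is a lattice, the same inequalities hold for the norms in $X$. They are uniform in $\lambda$, so $\Sigma$ is complex Fr\'echet differentiable at $\nu$, with derivative $L$ and
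\begin{equation}\label{derivative}
\Vert L\Vert\leq C(k,X)(1+\Vert\nu\Vert_{\widehat X}/r).
\end{equation}

Thus $\Sigma:U_k\cap\widehat X\to X$ is holomorphic. As $k$ is arbitrary, $\sigma(\mu)=\Sigma(\hat\mu)$ is real analytic on $\Bel_X$. At every point of the segment from $\hat\mu_0$ to $\hat\mu_1$ we can take $r=\delta/2$. Integrating \eqref{derivative} along this segment gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice} (2)]
We may assume that $\omega\leq1$. Suppose that $\B\omega(z_n)/\omega(z_n)\to\infty$ for a sequence $z_n\in\D$. Put
$$
K_n(w)=\frac{c_n\,\omega(w)}{(1-\bar z_nw)^4},
$$
with $c_n>0$ chosen so that $\Vert K_n\Vert_{L^1(\D)}=1$. For $f\in L^\infty(\D)$, we then have
$$
P(\omega f)(z_n)=3\,\B\omega(z_n)\int_\D fK_n\,dA.
$$
Since $c_n\leq16/\int_\D\omega\,dA$, we may pass to a subsequence along which $c_n$ and $z_n$ converge in $\C$. Then $K_n$ converges pointwise on $\D$.

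The sequence $K_n$ does not tend weakly to $0$ in $L^1(\D)$. If it did, it would be uniformly integrable by the Dunford--Pettis theorem. It would then converge in norm by Vitali's theorem, necessarily to $0$, although $\Vert K_n\Vert_{L^1(\D)}=1$. Hence there are $a>0$ and $f$ with $\Vert f\Vert_\infty\leq1$ such that $|\int_\D fK_n\,dA|\geq a$ for infinitely many $n$.

Let $\mu=t\omega f\in\Bel_X$ with $0<t\leq1/2$. As $|\mu|^2\leq t^2\omega$, Theorem \ref{pointwise} with $k=1/2$ gives
\begin{equation}\label{lower}
|\sigma(\mu)(z_n)|\geq(3at-Ct^2)\,\B\omega(z_n)
\end{equation}
for these $n$. For small $t$, the coefficient is positive. The continuous function $\sigma(\mu)/\omega$ is then unbounded, so $\sigma(\mu)\notin X$. This contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{projection} and \ref{lift}, $q$ maps $\Bel_0^\alpha(\D)$ onto $T_0^\alpha$ for every $\alpha>0$.

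Let $\alpha<2$. Then $X^\alpha$ is admissible by \eqref{FR}, so $\sigma$ is a real-analytic self-map of $\Bel_0^\alpha(\D)$ by Theorem \ref{lattice} (1). Near any point of $T_0^\alpha$ we have $e(\varphi_u)=\sigma(\mu_u)$, with $\mu_u$ as in Proposition \ref{lift}. Hence $e$ takes values in $\Bel_0^\alpha(\D)$ and is real analytic.

Let $\alpha\geq2$. Then $X^\alpha$ is not admissible, and Theorem \ref{lattice} (2) provides $\mu\in\Bel_0^\alpha(\D)$ with $\sigma(\mu)\notin\Bel_0^\alpha(\D)$. The diffeomorphism $\varphi=q(\mu)\in T_0^\alpha$ satisfies $e(\varphi)\notin\Bel_0^\alpha(\D)$.
\end{proof}

\begin{remark}
The argument also identifies the decay for $\alpha\geq2$. By Proposition \ref{lift}, Theorem \ref{pointwise} and \eqref{FR}, every $\varphi\in T_0^\alpha$ satisfies
$$
e(\varphi)(z)=O\Big((1-|z|)^2\log\frac2{1-|z|}\Big)\quad(\alpha=2),\qquad
e(\varphi)(z)=O((1-|z|)^2)\quad(\alpha>2).
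$$
By \eqref{lower}, neither $O$ can be replaced by $o$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By conformal naturality and Theorem \ref{lattice}, $\sigma=e\circ q$ is a continuous self-map of $\Bel_X(\Gamma)$. Hence $e$ is continuous for the quotient topology, and $(\varphi,t)\mapsto q((1-t)e(\varphi))$ contracts $T_X(\Gamma)$ to a point.

Let $d\tau=(1-|z|^2)^{-2}dA$. The $p$-integrable and the BMO Teichm\"uller spaces correspond to the lattices with norms
$$
\Vert f\Vert_\infty+\Vert f\Vert_{L^p(\tau)}\qquad\text{and}\qquad
\Vert f\Vert_\infty+\sup_{h\in\Mob(\D)}\Big(\int_\D|f|^2\,(\omega_1\circ h)\,d\tau\Big)^{1/2}.
$$
Here the square of the supremum is comparable to the Carleson norm of the measure $|f|^2(1-|z|^2)^{-1}dA$, by \cite[Lemma VI.3.3]{Gar}.

The kernel of $\B$ with respect to $\tau$ is symmetric, and $\B1=1$. By Jensen's inequality and Fubini's theorem,
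$$
\int_\D|\B f|^p\,g\,d\tau\leq\int_\D\B(|f|^p)\,g\,d\tau=\int_\D|f|^p\,\B g\,d\tau\qquad(p\geq1,\ g\geq0).
$$
Taking $g=1$ shows that the first lattice is admissible. For the second, take $p=2$ and $g=\omega_1\circ h$, and note that $\B g=(\B\omega_1)\circ h\leq Cg$ by \eqref{FR}.

For the complex structures given by the Bers embedding, $q$ has a holomorphic local right inverse at every point of these Teichm\"uller spaces. See \cite[Section 4]{WM} for the $p$-integrable space and \cite[Section 3]{WZ} for the BMO space of a Fuchsian group. Locally, $e$ is such a right inverse followed by $\sigma$, and so it is real analytic.
\end{proof}

\end{document}
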